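\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rate of convergence of the Nanbu system]{The exact rate of convergence of the Nanbu particle system for hard potentials and Maxwell molecules}
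\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nanbu's $N$-particle approximation of the spatially homogeneous Boltzmann equation. Its error at time $t$ is the mean squared Wasserstein distance between the empirical measure and the solution. For hard potentials and Maxwell molecules without cutoff, and for every non-Dirac initial law with finite moments of all orders, we show that this error is of exact order $N^{-2/3}+\min(t/N,1)$, uniformly in $N$ and in $t\geq t_0>0$. The same holds for hard spheres with Schwartz initial data. With only a moment of order larger than $4$, the error is at most of order $N^{-1/2}+t/N$ for all $t\geq0$, in all three models.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
For $z\in\rd$, let $\varphi\in[0,2\pi)\mapsto\Gamma(z,\varphi)$ run at constant speed over the centered circle of radius $|z|$ in $z^\perp$. For $\theta\in(0,\pi/2)$ write $\sn=\sin(\theta/2)$ and $\cs=\cos(\theta/2)$. A collision changes two velocities $v,w$ into
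\[
v'=v+a,\quad w'=w-a,\qquad\text{where}\quad z=v-w,\quad a=a(z,\theta,\varphi)=-\sn^2z+\sn\cs\,\Gamma(z,\varphi).
\]
Given $\gamma\in[0,1]$ and an angular measure $d\beta=\beta(\theta)d\theta d\varphi$, set
\[
\cA\phi(v,w)=|z|^\gamma\int[\phi(v')-\phi(v)]d\beta,\qquad
\la Q(g),\phi\ra=\iint\cA\phi(v,w)g(dv)g(dw).
\]
A \emph{solution} of the homogeneous Boltzmann equation is a family $(f_t)$ of probability measures on $\rd$, with constant momentum and finite constant energy, such that for all bounded Lipschitz $\phi$,
\begin{equation}\label{be}
\la f_t,\phi\ra=\la f_0,\phi\ra+\int_0^t\la Q(f_s),\phi\ra ds.
\end{equation}

\subsection{The particle system}
Nanbu's system \cite{N} is the Markov process $(V^1_t,\dots,V^N_t)$ whose generator maps $F:(\rd)^N\to\mathbb R$ to
\[
\frac1N\sum_{i\neq j}|v_i-v_j|^\gamma\int\big[F(v_1,\dots,v_i+a(v_i-v_j,\theta,\varphi),\dots,v_N)-F(v_1,\dots,v_N)\big]d\beta .
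\]
We start it from independent $f_0$-distributed velocities and write $\mu_t=N^{-1}\sum_i\delta_{V^i_t}$. In contrast with Kac's system \cite{K}, the collision partner does not jump. The momentum and the energy of $\mu_t$ are therefore not constant: they are local martingales.

\subsection{Aims}
Let $\cW_2$ be the quadratic Wasserstein distance and
\[
\cE_N(t)=\E\big[\cW_2^2(\mu_t,f_t)\big].
\]
Fournier and Mischler \cite{FM} compared $\cE_N$ with the error of an independent sample. They deduced that on $[0,T]$ it is at most $C(1+T)^2N^{-1/2}$ for Maxwell molecules, and at most $C_{\e,T}N^{-1/2+\e}$ for hard potentials when $f_0$ has an exponential moment. For hard spheres their bound requires a truncation of the collision rate. Our aim is to find the true order of $\cE_N(t)$, jointly in $N$ and $t$.

\subsection{Assumptions}
We consider either Maxwell molecules and hard potentials without cutoff,
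\begin{equation}\tag{NC}\label{NC}
\gamma\in[0,1),\qquad c_0\theta^{-1-\nu}\leq\beta(\theta)\leq c_1\theta^{-1-\nu}\quad\text{for some }\nu\in(0,1),\ c_1\geq c_0>0,
\end{equation}
or hard spheres,
\begin{equation}\tag{HS}\label{HS}
\gamma=1,\qquad\beta(\theta)=\sin\theta .
\end{equation}
In both cases, taking $\nu=1/2$ under \eqref{HS},
\begin{equation}\label{beta}
c\,\theta\leq\beta(\theta)\leq C\theta^{-1-\nu}.
\end{equation}
We assume that $f_0$ is not a Dirac mass. After a translation and a scaling, $\la f_0,v\ra=0$ and $\la f_0,|v|^2\ra=1$. Let $M$ be the Maxwellian with these moments. We denote by $\cP_k$ the set of probability measures with a finite moment of order $k$, and by $\cS$ the Schwartz space.

\subsection{Well-posedness and regularity}
Under \eqref{NC} the particle system exists and is unique in law \cite[Proposition 1.2]{FM}. Under \eqref{HS} it is a pure jump process, which does not explode because its energy is a nonnegative local martingale. We use the following known facts about \eqref{be}.

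\begin{theo}\label{known}
Assume \eqref{NC} or \eqref{HS}, and let $f_0\in\cP_k$ with $k>4$. There is a solution with $\sup_t\la f_t,|v|^k\ra<\infty$, and it has the following properties.

(i) $f_t\to M$ in total variation as $t\to\infty$.

(ii) Under \eqref{NC}, if all moments of $f_0$ are finite, then $(f_t)_{t\geq t_0}$ is bounded in $\cS$ for each $t_0>0$. Under \eqref{HS}, if $f_0\in\cS$, then $(f_t)_{t\geq0}$ is bounded in $\cS$.
\end{theo}

For existence see \cite{T,LM1}. Uniqueness in this class follows from Proposition \ref{dual}-(i) and \eqref{duality} below, which use neither (i) nor (ii). Under \eqref{HS}, point (i) is proved in \cite{LM2} and point (ii) in \cite{MV}. Under \eqref{NC}, $f_t$ has finite entropy for $t>0$ by \cite[Theorem 1.3]{F}, and (ii) then follows from \cite{AMUXY} and \cite[Theorem 1.1]{CH}.

Once the entropy is finite, (i) is classical for any kernel satisfying \eqref{beta}. Indeed, the entropy dissipation is integrable in time \cite{V}, so Lions' compactness theorem for the gain term \cite{Li} gives $\int_{t-1}^t\|f_s-M\|_{L^1}ds\to0$. Moreover, the linear equation with background $f$ contracts $L^1$, whence $\|f_t-M\|_{L^1}\leq\|f_s-M\|_{L^1}+C\int_s^t\|(1+|v|^2)(f_u-M)\|_{L^1}du$ for $s\leq t$.

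\subsection{Main result}

\begin{theo}\label{main}
Assume \eqref{NC} or \eqref{HS}.

(i) Let $f_0\in\cP_k$ for some $k>4$. There are $c,C>0$ such that for all $N\geq1$ and all $t\geq0$,
\[
c\min(t/N,1)\leq\cE_N(t)\leq C\big(N^{-1/2}+\min(t/N,1)\big).
\]

(ii) Under \eqref{NC}, assume that all moments of $f_0$ are finite. Under \eqref{HS}, assume that $f_0\in\cS$. For each $t_0>0$ there are $c,C>0$ such that for all $N\geq1$ and all $t\geq t_0$,
\[
c\big(N^{-2/3}+\min(t/N,1)\big)\leq\cE_N(t)\leq C\big(N^{-2/3}+\min(t/N,1)\big).
\]
\end{theo}

\begin{rem}
In \cite{FM}, hard spheres are given the kernel $\gamma=1$, $\beta=1$. The proof of (i) uses only \eqref{beta} and Theorem \ref{known}-(i), so it covers this kernel when $f_0$ has finite entropy. On a bounded time interval Theorem \ref{known}-(i) is not needed, and we obtain $\sup_{[0,T]}\cE_N\leq C_TN^{-1/2}$ for this kernel and every $f_0\in\cP_k$, $k>4$.
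\end{rem}

\subsection{Comments}
The term $N^{-1/2}$ in (i) cannot be improved, and $t_0$ cannot be $0$ in (ii) under \eqref{NC}. Indeed, $\cE_N(0)\geq cN^{-1/2}$ if $f_0$ has two atoms and no other mass. For $k<4$, the bound in (i) can fail already at $t=0$, see \cite{FG}.

Point (ii) shows that $N^{-1/2}$ is not the true rate at positive times. No measure with $N$ atoms approximates a bounded density better than $cN^{-2/3}$. Nanbu's system achieves this order up to times of order $N^{1/3}$. After that the drift of momentum and energy dominates, and the approximation breaks down exactly at times of order $N$.

Two limitations should be mentioned. We do not prove (ii) for hard spheres with rough initial data, since we need $f_t$ to be smooth. We also treat only the system without the numerical truncation of \cite{FM}, that is, $K=\infty$ in the notation of that paper.

The proof uses duality instead of a coupling. Following Norris \cite{No}, we express $\mu_t-f_t$ through a martingale and a backward linearized equation. As in \cite{H2}, the growth of the kernel is absorbed by the negative term of Povzner's inequality. The long-time estimate uses a splitting into a dissipative part and a regularizing part, in the spirit of \cite{GMM,Tr}.

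To reach $N^{-2/3}$ we compare $\cW_2$ with the norm of $\dot H^{-1}(f_t)$, as in the theory of optimal matching \cite{AST,LZ}. The difficulty is that the tails of $f_t$ are unknown, so the fluctuations have to be bounded in terms of $f_t$ itself. We do this with a Harnack inequality (Proposition \ref{harnack}) and with a variance bound that follows from the positivity of nearby solutions (Lemma \ref{glaeser}).

\subsection{Known results}
For Nanbu's system with $\gamma\geq0$, the best earlier bounds we know are those of \cite{FM}. Soft potentials are treated in \cite{X}, and time-discrete Nanbu schemes for other models, in the distance $\cW_1$, in \cite{BP}.

More is known for Kac's system. Mischler and Mouhot \cite{MM} obtained time-uniform rates for Maxwell molecules and hard spheres. For Maxwell molecules, Cortez and Fontbona \cite{CF} reached almost $N^{-1/3}$ for $\cW_2^2$; see also the recent preprint \cite{Fo}. For hard spheres, Norris \cite{No} found the optimal rate $N^{-1/3}$ in a weighted $\cW_1$ distance, and Heydecker \cite{H1} made it uniform in time up to a small loss. Hard potentials without cutoff are studied on bounded time intervals in \cite{H2,LXZ}, and soft potentials in \cite{FM2,L}. We know of no earlier bound of order $N^{-2/3}$ for $\cW_2^2$ out of equilibrium, for either system.

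\subsection{Plan of the paper}
Section \ref{s2} gathers elementary estimates. The backward equation is studied in Section \ref{s3}, and Theorem \ref{main}-(i) is proved in Section \ref{s4}. Section \ref{s5} contains the estimates on smooth solutions, from which Theorem \ref{main}-(ii) is deduced in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
The positive constants $c,C,\lambda$ may change from line to line. They do not depend on $N$ or on time. We write $X=X(v)=(1+|v|^2)^{1/2}$, $Y=X(w)$, $Z=X+Y$ and $m_r(g)=\la g,X^r\ra$. Let $C^n_p$ and $H^n_p$ be the weighted $W^{n,\infty}$ and $W^{n,2}$ spaces with norms
\[
\|\phi\|_{n,p}=\sum_{j\leq n}\|X^{j-p}D^j\phi\|_\infty,\qquad
|\phi|_{n,p}^2=\sum_{j\leq n}\int X^{2j-2p-3}|D^j\phi|^2dv .
\]
The dual norms are $\|\cdot\|_{-n,p}$ and $|\cdot|_{-n,p}$. For all the linear forms below they can be computed on $C_c^\infty$, by dominated convergence. Note that $C^n_p\subset H^n_q$ if $q>p$.

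Fix a smooth even probability density $\varrho$ on the unit ball. For $\e\in[0,1/2]$, set $J_\e\phi(v)=\int\phi(v+\e X(v)y)\varrho(y)dy$. Rescaling each dyadic annulus to unit size, the usual mollifier, Sobolev and Agmon inequalities give, for $j\leq n\leq2$,
\begin{gather}
\|\phi-J_\e\phi\|_{j,p}\leq C\e^{n-j}\|\phi\|_{n,p},\qquad
\|J_\e\phi\|_{n+1,p}\leq C\e^{-1}\|\phi\|_{n,p},\label{J1}\\
\|\phi-J_\e\phi\|_{0,p}+\e\|J_\e\phi\|_{1,p}\leq C\e^{1/2}|\phi|_{2,p},\label{J2}\\
\|J_\e\phi\|_{0,p}+\e\|J_\e\phi\|_{1,p}\leq C\e^{-1/2}|\phi|_{1,p},\qquad
|\phi-J_\e\phi|_{0,p}\leq C\e|\phi|_{1,p},\label{J3}\\
\|\phi\|_{j,p}^2\leq C|\phi|_{j+1,p}|\phi|_{j+2,p}.\label{agmon}
\end{gather}

We set $L_g\phi(v)=\int\cA\phi(v,w)g(dw)$ and $K_g\phi(v)=\int\cA\phi(w,v)g(dw)$, so that
\begin{equation}\label{diff}
\la Q(g)-Q(f),\phi\ra=\la g-f,(L_f+K_g)\phi\ra=\la g-f,(L_f+K_f)\phi\ra+\la Q(g-f),\phi\ra .
\end{equation}
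The operator $L_f+K_f$ and the form $Q(g)$ vanish on $\cI=\mathrm{span}(1,v,|v|^2)$. Let $\Pi$ be the orthogonal projection of $L^2(M)$ on $\cI$, and let $\be(h)=\la h,(v,|v|^2)\ra$. The operator $L_M+K_M$ is symmetric in $L^2(M)$ and has a spectral gap (see \cite{BM} and the references there):
\begin{equation}\label{gap}
\la M,\phi(L_M+K_M)\phi\ra\leq-\lambda\|\phi-\Pi\phi\|^2_{L^2(M)}.
\end{equation}

\subsection{A test function for the Wasserstein distance}
Without the gradient bound, the next lemma corresponds to the inequality between $\cW_2$ and Zolotarev's distance due to Bo\l botowski and Bouchitt\'e \cite{BB}.

\begin{lem}\label{mid}
For $f,\mu\in\cP_2$ there is $\phi\in C^2_2$ with $\phi(0)=0$, $|D^2\phi|\leq2$,
\[
\la f,|\nabla\phi|^2\ra\leq4\cW_2^2(\mu,f)\qquad\text{and}\qquad\cW_2^2(\mu,f)\leq2\la\mu-f,\phi\ra .
\]
\end{lem}

\begin{proof}
An optimal coupling of $f$ and $\mu$ is carried by $\{(x,y):y\in\partial u(x)\}$ for some lower semicontinuous convex $u$. The function $\hat u(m)=\inf_x\{u(x)+|m-x|^2/2\}$ satisfies $0\leq D^2\hat u\leq I$, and $\nabla\hat u(x+y)=y$ when $y\in\partial u(x)$. Take $\phi(m)=\hat u(2m)-\hat u(0)-|m|^2$. Then $|D^2\phi|\leq2$ and $\nabla\phi((x+y)/2)=y-x$. Expanding around $(x+y)/2$ gives $|\nabla\phi(x)|\leq2|y-x|$ and $\phi(y)-\phi(x)\geq|y-x|^2/2$. It remains to integrate against the coupling.
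\end{proof}

\subsection{The collision operator}
Since $|v'|^2=\cs^2|v|^2+\sn^2|w|^2+2\sn\cs\,v\cdot\Gamma$ and $|v\cdot\Gamma|\leq|v||w|$, we have
\begin{equation}\label{geo}
X(v')\leq\cs X+\sn Y,\qquad X(w')\leq\sn X+\cs Y.
\end{equation}
The same holds with $(\rho^2+|\cdot|^2)^{1/2}$ in place of $X(\cdot)$.

To differentiate $\cA\phi$ at a point where $z\neq0$, we use an infinitesimal form of Tanaka's trick \cite{T}. For $\tilde z$ near $z$, let $S(\tilde z)$ be the similarity mapping $z$ to $\tilde z$ by a dilation and a rotation about $z\times\tilde z$. We may parametrize the collisions by $a(\tilde z)=S(\tilde z)a(z)$. The matrix $\partial_eS(z)=|z|^{-2}((e\cdot z)I+e\otimes z-z\otimes e)$ has norm $|e|/|z|$. As $|a|=\sn|z|$ and $|z+a|=\cs|z|$, we get, at the point $z$,
\begin{equation}\label{tanaka}
|Da|\leq\sn,\qquad|I+Da|\leq\cs,\qquad|D^2a|\leq C\theta/|z| .
\end{equation}

\begin{lem}\label{basic}
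Let $p>2$, let $g$ be a probability measure and let $h$ be a signed measure with zero mass.

(i) $|\cA\phi|+Z|\nabla_{v,w}\cA\phi|\leq CZ^{p+\gamma}\|\phi\|_{1,p}$.

(ii) $|\la Q(h),\phi\ra|\leq C\|h\|_{-1,p}^2\|\phi\|_{2,p}$.

(iii) If $q>p+\gamma$, then $|K_g\phi|_{2,q}\leq Cm_{p+\gamma}(g)\|\phi\|_{2,p}$.

(iv) (Povzner) $\la Q(g),X^p\ra\leq Cm_1(g)^{p+\gamma}-c\,m_{p+\gamma}(g)$.
\end{lem}

\begin{proof}
Point (i) follows from \eqref{tanaka} and $\int\theta d\beta<\infty$.

Let $\|\phi\|_{2,p}\leq1$. By \eqref{tanaka}, the derivatives of order $j\leq2$ of $\phi(v+a)+\phi(w-a)-\phi(v)-\phi(w)$ are bounded by $C\theta|z|^{2-j}Z^{p-2}$. Hence $F=\cA\phi(v,w)+\cA\phi(w,v)$ satisfies $|D^2F|\leq CZ^{p+\gamma-2}\leq C(XY)^{p-1}$. Since $h$ vanishes on constants, $|\la h,\nabla_vF(v,\cdot)\ra|\leq CX^{p-1}\|h\|_{-1,p}$, and (ii) follows.

Without symmetrization, $|D_v^2\cA\phi(w,v)|\leq C|z|^{\gamma-1}Z^{p-1}$. Separating $X\leq2Y$ from $X>2Y$, we see that this has norm at most $CY^{p-1}$ in $L^2(X^{1-2q}dv)$. Together with (i), this gives (iii).

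By \eqref{geo}, the function $F$ associated with $\phi=X^p$ is at most
\[
|z|^\gamma\big[-\kappa_p(X^p+Y^p)+C(X^{p-1}Y+XY^{p-1})\big],\qquad\kappa_p=\int(1-\cs^p-\sn^p)d\beta>0 .
\]
As $|z|^\gamma X^p\geq cX^{p+\gamma}-CX^{p+\gamma-1}Y$, point (iv) follows from Young's inequality.
\end{proof}

For $\theta_0\in(0,1]$ we split $\beta=\beta_0+\beta_1$, with $\beta_1=\beta\min(1,(\theta/\theta_0)^8)$. We set
\[
H=\int d\beta_1,\qquad\Lambda_g(v)=\int|z|^\gamma g(dw),\qquad G_g\phi(v)=\iint|z|^\gamma\phi(v')d\beta_1\,g(dw).
\]
Note that $H\geq c$ and $\int\theta d\beta_0\leq C\theta_0^{1-\nu}$. Let also $K^\vartheta_g$ be the operator $K_g$ restricted to the angles $\theta\leq\vartheta$.

\begin{lem}\label{kernel}
Let $g$ stay in a bounded subset of $\cS$. For each $q\geq0$ there is $q'\geq q$ such that, for $T=G_g$ and for $T=K_g$,
\begin{gather*}
\|T\phi\|_{1,q'}\leq C\theta_0^{-8}|\phi|_{0,q},\qquad\|T\phi\|_{2,q'}\leq C\theta_0^{-8}\|\phi\|_{0,q},\\
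\|K_g^\vartheta\phi\|_{0,q'}\leq C\vartheta^{2-\nu}|\phi|_{0,q}.
\end{gather*}
\end{lem}

\begin{proof}
For fixed $\theta$, the vectors $v'-v$ and $w'-v$ have lengths $\sn|z|$ and $\cs|z|$ and make fixed angles with $z$. Using polar coordinates we find $T\phi(v)=\int k_T(v,x)\phi(x)dx$, where, with $y=x-v$,
\begin{equation}\label{carl}
\begin{aligned}
k_G&=|y|^\gamma\int\sn^{-3-\gamma}g\big(x+\tfrac\cs\sn\Gamma(y,\varphi)\big)d\beta_1,\\
k_K&=|y|^\gamma\int\Big[\cs^{-3-\gamma}g\big(x+\tfrac\sn\cs\Gamma(y,\varphi)\big)-g(x)\Big]d\beta .
\end{aligned}
\end{equation}
All points of $x+y^\perp$ are at distance at least $|y|$ from $v$. Hence, for $j\leq2$ and every $A$, $|D_v^jk_T|\leq C_A\theta_0^{-8}X^{A+3}|y|^{-j}(1+|y|)^{-A}$. The first two bounds follow, since $|y|^{-2}$ is locally integrable. For the third one, note that the $\varphi$-average of the bracket is of order $\theta^2$.
\end{proof}

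\section{Main computations: the backward equation}\label{s3}

We fix $p\in(2,k/2)$. Note that $p+2\gamma<k$. Let $(g_s)$ be a weakly c\`adl\`ag family of probability measures, with $m_p(g_s)\leq A$ and $m_{p+\gamma}(g_s)$ locally integrable. We consider, for $s\leq t$,
\begin{equation}\label{back}
-\partial_s\phi_s=L_{f_s}\phi_s+J_\e K_{g_s}\phi_s,\qquad\phi_t=\phi,
\end{equation}
and we write $\bar\phi_s=\phi_s-\la M,\phi_s\ra$.

\begin{prop}\label{dual}
Assume either that $n=1$ and $\e$ is small enough, or that $n=2$, $g=f$ and $\e=0$. For $\phi\in C^n_p$, equation \eqref{back} has a solution with the following properties, where the constants may depend on $A$.

(i) $\|\bar\phi_s\|_{n,p}\leq Ce^{C(t-s)}\|\phi\|_{n,p}$.

(ii) For each $\kappa>0$ there are $T_0,T_1,\delta>0$ such that, if $s=t-T_1\geq T_0$, $\e\leq\delta$ and $\|g_u-f_u\|_{-1,p}\leq\delta$ on $[s,t]$, then $\|\bar\phi_s\|_{n,p}\leq\kappa\|\phi\|_{n,p}+C\|\Pi\phi\|_{L^2(M)}$.
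\end{prop}

\begin{proof}
{\it Step 1. Truncation.} We may assume $\phi\in C_c^\infty$. We remove the angles $\theta\leq1/R$ and replace $|z|^\gamma$ by $\Phi(|z|)=\chi(R|z|)(|z|^{-1}+R^{-1})^{-\gamma}$, where $\chi$ is smooth and increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The equation for $\bar\phi_s$ is then a linear differential equation with bounded coefficients, in the space of $C^n$ functions with finite norm $\|\cdot\|_{n,2}$. We prove bounds that do not depend on $R$ large. The Arzel\`a--Ascoli theorem then provides a solution of \eqref{back}.

\step{2} {\it Maximum principle.} Fix $\rho\geq1$ so large that
\begin{equation}\label{rho}
\int|z|^\gamma(1+|w|/\rho)^pM(dw)\leq1.1\,\Lambda_M(v)\quad\text{for all }v.
\end{equation}
Set $W(v)=(\rho^2+|v|^2)^{1/2}$ and, for some $\omega\in(0,1)$ to be chosen,
\[
\cN(\psi)=\max_{j\leq n}\sup_v\omega^jW(v)^{j-p}|D^j\psi(v)| .
\]
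For $\psi=\bar\phi_s$ this maximum is attained, since $p>2$. Consider a maximum point $(j,v)$. After multiplying $\psi$ by a scalar, there is a unit vector $e$ with
\[
\partial_e^j\psi(v)=W(v)^{p-j},\qquad\text{and}\qquad|D^i\psi|\leq\omega^{j-i}W^{p-i}\ \text{ for all }i\leq n .
\]
Let $\Delta=-\partial_s\partial_e^j\psi(v)$. An upper bound for $\Delta/W(v)^{p-j}$ at all maximum points is an upper bound for $-\frac d{ds}\log\cN(\bar\phi_s)$.

Assume first that $\e=0$ and $j\geq1$. By \eqref{tanaka}, $\Delta=\Delta_1+\Delta_2+\Delta_3$, where
\begin{align*}
\Delta_1&=\iint\Phi\,\big(D^j\psi(v')[(e+Da\,e)^{\otimes j}]-\partial_e^j\psi(v)\big)d\beta\,f_s(dw)\\
&\leq\iint\Phi\,\big(\cs^jW(v')^{p-j}-W(v)^{p-j}\big)d\beta\,f_s(dw),\\
\Delta_2&=\iint\Phi\,D^j\psi(w')[(-Da\,e)^{\otimes j}]d\beta\,g_s(dw)\leq\iint\Phi\,\sn^jW(w')^{p-j}d\beta\,g_s(dw).
\end{align*}
The term $\Delta_3$ collects what involves $D^2a$ or a derivative of $\Phi$. With $S_i=\sup_{|x|\leq Z}|D^i\psi(x)|$,
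\[
|\Delta_3|\leq C\iint(|z|\wedge R)^\gamma\min\big(\theta S_j,|z|^{-1}S_{j-1}\big)d\beta\,(f_s+g_s)(dw).
\]
For $j=2$ this uses $g=f$, which lets us differentiate the symmetric expression $\psi(v')+\psi(w')-\psi(v)-\psi(w)$, as in the proof of Lemma \ref{basic}-(ii).

For $j=0$, the bound on $\Delta_1=L_{f_s}\psi(v)$ is unchanged. We take $\Delta_2=K_{g_s}\psi(v)-K_{g_s}\psi(0)$. Then $\Delta_3$ is a constant, bounded by $C/\omega$ thanks to Lemma \ref{basic}-(i), since $p+\gamma-1\leq p$.

If $\e>0$, the bounds on the terms containing $g_s$ are taken at points within $\e X$ of $v$, and are multiplied by at most $1+\e$.

\step{3} {\it Large velocities.} Let $\sigma\in(0,1/4)$ and $X\geq\rho/\sigma$. By Lemma \ref{basic}-(i) and the moment bounds, the region $Y>\sigma X$ contributes $O(X)$ to $\Delta$ if $j=0$, and $O(1)$ otherwise. This is $o(X^{p-j})$ as $X\to\infty$.

If $Y\leq\sigma X$, then $\Phi(|z|)=(1+O(\sigma))\Phi(X)$ and $W(w)\leq2\sigma W(v)$. Up to the factor $(1+O(\sigma+\e))\Phi(X)W(v)^{p-j}$, \eqref{geo} bounds the angular integrals in $\Delta_1,\Delta_2,\Delta_3$, for $j\geq1$, by
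\[
\int\big(\cs^j(\cs+2\sigma\sn)^{p-j}-1\big)d\beta,\qquad\int\sn^j(\sn+2\sigma)^{p-j}d\beta,\qquad C\int\min(\theta,\omega)d\beta .
\]
For $j=0$ the third one is absent and the second one is replaced by
\[
\int\min\big((\sn+2\sigma)^p+(2\sigma)^p,\,C\theta/\omega\big)d\beta+C\sigma^p/\omega .
\]
In all cases the sum of the first two tends to $-\kappa_p$ as $\sigma\to0$. We choose $\omega$ so that the third one is at most $\kappa_p/4$. Then we take $\sigma$ and $\e$ small, and finally $\rho_1$ large. We obtain $\Delta\leq-cW(v)^{p-j}$ if $X\geq\rho_1$. Since $\Delta\leq C$ if $X\leq\rho_1$, point (i) follows.

\step{4} {\it Bounded velocities.} We show that, in the situation of (ii) with $T_0$ large and $\delta$ small,
\begin{equation}\label{bulk}
\Delta\leq-c+C\|\psi\|_{L^2(M)}\qquad\text{if }X\leq\rho_1 .
\end{equation}
As $\Delta\leq C$, we may assume that $\|\psi\|_{L^2(M)}$ is small. Write $o(1)$ for quantities that tend to $0$ with $\|\psi\|_{L^2(M)}+\delta+1/T_0+1/R$. By interpolation, $D^i\psi=o(1)$ on compact sets for $i<n$. In particular $j=n$. By Theorem \ref{known}-(i), $\la|f_s-M|,X^{p+\gamma}\ra=o(1)$. Also, $g_s$ tends to $M$ weakly, together with its moment of order $p$. Treating separately small $|z|$ and large $Y$, we get $\Delta_3=o(1)$.

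The contribution of $\beta_0$ to $\Delta_1+\Delta_2$ is at most $C\theta_0^{1-\nu}$. We fix $\theta_0$ so that this is at most $0.1\,H\Lambda_M(v)W(v)^{p-n}$. We have $\sn\leq2^{-1/2}$ and $W(w')\leq W(v)(1+|w|/\rho)$. So by \eqref{rho} the contribution of $\beta_1$ to $\Delta_2$ is at most $0.8\,H\Lambda_M(v)W(v)^{p-n}+o(1)$.

In the contribution of $\beta_1$ to $\Delta_1$ we may replace $f_s$ by $M$, up to $o(1)$. It then equals
\[
\partial_e^nG_M\psi(v)-H\Lambda_M(v)W(v)^{p-n}+O\Big(\sum_{i<n}\int|z|^{\gamma+i-n}S_i\,M(dw)\Big)+o(1).
\]
The sum is $o(1)$. So is the first term, by Lemma \ref{kernel} with $q=p+1$, whose proof is not affected by the truncation. This proves \eqref{bulk}. With Step 3, we obtain
\begin{equation}\label{LY}
\|\bar\phi_s\|_{n,p}\leq Ce^{-\lambda(t-s)}\|\phi\|_{n,p}+C\int_s^te^{-\lambda(u-s)}\|\bar\phi_u\|_{L^2(M)}du,
\end{equation}
and this passes to the limit $R\to\infty$.

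\step{5} {\it Conclusion.} Consider the functions $\cA\psi(v,\cdot)$ and $\cA\psi(\cdot,v)-\cA\psi(\cdot,0)$, for $\|\psi\|_{1,p}\leq1$. By Lemma \ref{basic}-(i) they are locally equicontinuous, and they are bounded by $CX^{p+1}Y^{p+\gamma}$ and $CX^{p+1}Y^p$ respectively. Hence, modulo constants, the right-hand side of \eqref{back} differs from $(L_M+K_M)\phi_u$ by at most $\varsigma\|\bar\phi_u\|_{1,p}$ in $L^2(M)$, where $\varsigma\to0$ with $\delta+1/T_0$. By \eqref{gap} and (i),
\[
\|\bar\phi_u\|_{L^2(M)}\leq\|\Pi\phi\|_{L^2(M)}+C\big(e^{-\lambda(t-u)}+\varsigma e^{CT_1}\big)\|\phi\|_{n,p}.
\]
We insert this in \eqref{LY} and choose first $T_1$, then $\delta$ and $T_0$.
\end{proof}

We also need the equation of a tagged particle.

\begin{lem}\label{tag}
Let $2<q<k-\gamma$ and $\phi\in C^1_q$. The equation $-\partial_s\phi_s=L_{f_s}\phi_s$, $\phi_t=\phi$, has a unique solution $P_{s,t}\phi$ in $C^1_q$. For $j=0,1$ and $t-s\leq T$,
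\[
|D^jP_{s,t}\phi|\leq C_T\|\phi\|_{j,q}\,\frac{X^{q-j}}{1+(t-s)X^\gamma}.
\]
\end{lem}

\begin{proof}
Repeat Steps 1--3 for $n=0$ and $n=1$, without $K$ and without subtracting the mean, using the weights $X^{q-j}/(1+\lambda(t-s)\Phi(X))$. The angular integral in $\Delta_1$ is now asymptotically at most $-\int(1-\cs^{q-\gamma})d\beta$. The time derivative of the weight adds at most $\lambda$ to this number, so it suffices to take $\lambda$ small. Uniqueness and positivity follow from the maximum principle, with the barrier $e^{C(t-s)}X^{k-\gamma}$.
\end{proof}

Call a solution $\tilde f$ of \eqref{be} \emph{admissible} if $m_{p+\gamma}(\tilde f_u)$ is locally integrable. Its momentum and energy may differ from those of $f$. By \eqref{diff}, the solution of \eqref{back} with $g=\tilde f$ and $\e=0$ satisfies
\begin{equation}\label{duality}
\la\tilde f_t-f_t,\phi\ra=\la\tilde f_s-f_s,\bar\phi_s\ra .
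\end{equation}

\begin{lem}\label{stab}
Let $\tilde f$ be admissible on $[s,t]$ and let $d_u=\|\tilde f_u-f_u\|_{-1,p}$. If $d_s\leq c$, then $d_t\leq Ce^{-\lambda(t-s)}d_s+C|\be(\tilde f_s-f_s)|\leq Cd_s$.
\end{lem}

\begin{proof}
As long as $d\leq\delta$, \eqref{duality} and Proposition \ref{dual}-(i) give $d_{u+r}\leq Ce^{Cr}d_u$. Applying point (ii) to $\phi-\Pi\phi$, with $\kappa$ small, gives $d_{u+T_1}\leq d_u/2+C|\be(\tilde f_s-f_s)|$ for $u\geq T_0$. We iterate. Since $d$ is continuous, it never reaches $\delta$ if $d_s$ is small.
\end{proof}

Let $\Pi_t\phi$ be the element of $\cI$ such that $\psi=\phi-\Pi_t\phi$ satisfies $\la f_t,\psi\ra=0$, $\la f_t,\nabla\psi\ra=0$ and $\la f_t,v\cdot\nabla\psi\ra=0$. Explicitly,
\begin{equation}\label{Pit}
\Pi_t\phi=\la f_t,\phi\ra+\la f_t,\nabla\phi\ra\cdot v+\tfrac12\la f_t,v\cdot\nabla\phi\ra(|v|^2-1).
\end{equation}

\begin{prop}\label{lin}
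For $\phi\in C^2_p$, the equation $-\partial_s\phi_s=(L_{f_s}+K_{f_s})\phi_s$, $\phi_t=\phi$, has a unique solution $U_{s,t}\phi$ in $C^2_p$. For $n=1,2$ and $0\leq s\leq t$,
\[
\|U_{s,t}\phi-\Pi_t\phi\|_{n,p}\leq Ce^{-\lambda(t-s)}\|\phi\|_{n,p}.
\]
\end{prop}

\begin{proof}
By \eqref{diff}, any solution in $C^2_p$ satisfies, for admissible $\tilde f$,
\begin{equation}\label{taylor}
\la\tilde f_t-f_t,\phi\ra=\la\tilde f_s-f_s,U_{s,t}\phi\ra+\int_s^t\la Q(\tilde f_u-f_u),U_{u,t}\phi\ra du .
\end{equation}
Take $\tilde f_s=(1-\sigma)f_s+\sigma\delta_v$. The integral is $O(\sigma^2)$ by Lemmas \ref{basic}-(ii) and \ref{stab}. Letting $\sigma\to0$ determines $U_{s,t}\phi$ up to a constant, and the equation determines the constant.

Let $\psi_s=U_{s,t}\phi-\Pi_t\phi$. The elements of $\cI$ are stationary solutions. So, iterating Proposition \ref{dual}, the distance from $\psi_s$ to $\cI$ in $C^n_p$ is at most $Ce^{-\lambda(t-s)}\|\phi\|_{n,p}$. It remains to bound $\Pi_s\psi_s$, which vanishes at $s=t$. Translation invariance and homogeneity give $(\nabla_v+\nabla_w)\cA\psi=\cA\nabla\psi$ and $(v\cdot\nabla_v+w\cdot\nabla_w)\cA\psi=\cA(v\cdot\nabla\psi)+\gamma\cA\psi$. Hence
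\[
\frac d{ds}\big(\la f_s,\psi_s\ra,\la f_s,\nabla\psi_s\ra,\la f_s,v\cdot\nabla\psi_s\ra\big)=-(1,0,\gamma)\la Q(f_s),\psi_s\ra .
\]
Lemma \ref{stab} with $\tilde f=f_{\cdot+r}$ gives $\|f_{s+r}-f_s\|_{-1,p}\leq Cre^{-\lambda s}$ for small $r$. Thus $\|Q(f_s)\|_{-1,p}\leq Ce^{-\lambda s}$. As $Q(f_s)$ vanishes on $\cI$, we get $|\la Q(f_s),\psi_s\ra|\leq Ce^{-\lambda t}\|\phi\|_{1,p}$. The coefficients of $\Pi_s\psi_s$ are therefore bounded by $Cte^{-\lambda t}\|\phi\|_{1,p}$, which suffices.
\end{proof}

\section{Convergence of the particle system}\label{s4}

We fix $r\in(p,k/2)$. We take $T_0,T_1,\delta$ from Proposition \ref{dual}-(ii), for a small $\kappa$ depending only on $p$, and we set
\[
h_t=\mu_t-f_t,\qquad\tau=\inf\{t\geq0:\|h_t\|_{-1,p}\geq\delta\}.
\]
Reducing $\delta$ if necessary, we have $m_p(\mu_t)\leq A:=1+\sup_sm_p(f_s)$ and $\iint|z|^2\mu_t\mu_t\geq1$ for $t<\tau$.

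\subsection{Martingales and moments}
For a deterministic function $\psi_s(v)$, locally Lipschitz and with $\psi_0\in L^2(f_0)$, let
\[
\cM^i_t(\psi)=\psi_{t\wedge\tau}(V^i_{t\wedge\tau})-\la f_0,\psi_0\ra-\int_0^{t\wedge\tau}(\partial_s+L_{\mu_s})\psi_s(V^i_s)ds,\qquad\cM=\frac1N\sum_i\cM^i.
\]
For fixed $N$ the velocities are bounded before $\tau$, so these are centered square integrable martingales. The $\cM^i$ are orthogonal, because the initial velocities are independent and two particles never jump together. Thus $\E[\cM_0(\psi)^2]\leq N^{-1}\la f_0,\psi_0^2\ra$, and the bracket of $\cM(\psi)$ is
\begin{equation}\label{bracket}
\frac1N\int_0^{t\wedge\tau}\iiint|z|^\gamma(\psi_s(v')-\psi_s(v))^2d\beta\,\mu_s(dv)\mu_s(dw)ds .
\end{equation}
By \eqref{diff}, for $t<\tau$,
\begin{equation}\label{ito}
\la h_t,\psi_t\ra=\cM_t(\psi)+\int_0^t\la h_s,(\partial_s+L_{f_s}+K_{\mu_s})\psi_s\ra ds .
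\end{equation}

\begin{lem}\label{mom}
For $0\leq s\leq t\leq s+T$,
\[
\E\big[\ind_{s<\tau}m_k(\mu_{t\wedge\tau})\big]+\int_s^t\E\big[\ind_{u<\tau}\la\mu_u,X^{k+\gamma}(1+(u-s)X^\gamma)^2\ra\big]du\leq C_T .
\]
\end{lem}

\begin{proof}
By Lemma \ref{basic}-(iv), the drift of $m_l(\mu_u)$ before $\tau$ is at most $C-c\,m_{l+\gamma}(\mu_u)$, for each $l>2$. With $l=k$ this gives $\sup_s\E[\ind_{s<\tau}m_k(\mu_s)]\leq C$. Now apply It\^o's formula from time $s$ to $m_k+\sigma(u-s)m_{k+\gamma}+\sigma^2(u-s)^2m_{k+2\gamma}$. For $\sigma$ small, the term produced by each time derivative is absorbed by the negative drift of the preceding moment.
\end{proof}

\begin{lem}\label{exit}
For all $t\geq0$,
\[
\E\Big[\sup_{s\leq t}|\be(h_{s\wedge\tau})|^2\Big]+\Pr(\tau\leq t)+\E[\ind_{\tau\leq t}m_p(\mu_\tau)]\leq C\frac{1+t}N .
\]
\end{lem}

\begin{proof}
Fix $T$ such that $Ce^{-\lambda T}\leq1/2$ in Lemma \ref{stab}, and let $I_n=[nT,(n+1)T]$. For $\psi\in C^1_r$, the mean increase of \eqref{bracket} on $I_n$ is at most $C_\psi/N$, by Lemma \ref{mom}. Since $\be(h_{s\wedge\tau})=\cM_s((v,|v|^2))$, Doob's inequality gives the first bound.

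Let $\psi^0=X^r$ and let $(\psi^l)_{l\geq1}$ be dense in $C^1_c$. Let $\Omega_m$ be the event that the following quantities are all at most $1/m$: $\sup_{s\leq t}|\be(h_{s\wedge\tau})|$, $|\cM_0(\psi^l)|$, and the oscillation of $\cM(\psi^l)$ on $I_n$, for $l\leq m$ and $nT\leq t$. Then $\Pr(\Omega_m^c)\leq C_m(1+t)/N$. We show that $\tau>t$ on $\Omega_m$ if $m$ is large.

On $\Omega_m$, Lemma \ref{basic}-(iv) bounds $m_r(\mu_s)$ on $[0,t\wedge\tau]$, as well as the integral of $m_{r+\gamma}(\mu_s)$ on each $I_n\cap[0,t\wedge\tau]$, by a constant independent of $m$. For this argument, continue $\mu$ after $t\wedge\tau$ by a solution of \eqref{be}, which obeys similar bounds.

Given $\sigma>0$, if $m$ is large, then $\|h_0\|_{-1,p}\leq\sigma$, and on each $I_n$ the path $\mu$ stays within $\sigma$, for $\|\cdot\|_{-1,p}$, of some admissible solution. Indeed, $\{m_r\leq C\}$ is compact for this norm. By the Arzel\`a--Ascoli theorem, any sequence of paths with these moment bounds, whose $m$-th term satisfies \eqref{be} for $\psi^1,\dots,\psi^m$ up to $1/m$, has a subsequence converging uniformly to an admissible solution.

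Let $x_n=\|h_{nT}\|_{-1,p}$. Up to time $t\wedge\tau$, Lemma \ref{stab} gives inductively $x_{n+1}\leq x_n/2+C\sigma$ and $\sup_{I_n}\|h\|_{-1,p}\leq C(x_n+\sigma)$. Hence $\|h_{t\wedge\tau}\|_{-1,p}\leq C\sigma<\delta$ for $\sigma$ small, so that $\tau>t$.

For the last bound, $m_p(\mu_\tau)\leq Cm_p(\mu_{\tau-})\leq C$ if $\tau>0$, by \eqref{geo}. If $\tau=0$, use $m_p(\mu_0)\leq C+\la h_0,X^p\ra^2$.
\end{proof}

\subsection{The sampling noise}
Let $t_n=nT_1$. For $t\in(t_n,t_{n+1}]$, define a linear form $\xi_t$ by
\[
\la\xi_t,\phi\ra=\cM_t(\psi)-\ind_{n\geq1}\cM_{t_n}(\psi),\qquad\text{where }\psi_s=P_{s,t}\phi .
\]

\begin{lem}\label{noise}
There is $\alpha<1$ such that, for $t\in(t_n,t_{n+1}]$,
\[
\E|\xi_t|^2_{-2,r}\leq C/N,\qquad\E|\xi_t|_{-2,r+\gamma}^2\leq C(t-t_n)^{-2\alpha}/N .
\]
\end{lem}

\begin{proof}
Let $q=r+\gamma$ and choose $\alpha\in(0,1)$ with $2q\leq k+2\alpha\gamma$. Write $\phi=J_{\theta/4}\phi+(\phi-J_{\theta/4}\phi)$. By \eqref{J2} and Lemma \ref{tag},
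\[
|P_{s,t}\phi(v')-P_{s,t}\phi(v)|^2\leq C\theta\,Z^{2q}(1+(t-s)Z^\gamma)^{-2}|\phi|_{2,q}^2 .
\]
We sum \eqref{bracket} over an orthonormal basis of $H^2_q$ and use Parseval's identity:
\[
N\E|\xi_t|^2_{-2,q}\leq C\ind_{n=0}\Big\la f_0,\frac{X^{2q}}{(1+tX^\gamma)^2}\Big\ra+C\int_{t_n}^t\E\Big[\ind_{s<\tau}\Big\la\mu_s,\frac{X^{2q+\gamma}}{(1+(t-s)X^\gamma)^2}\Big\ra\Big]ds .
\]
Since $(1+(s-t_n)X^\gamma)(1+(t-s)X^\gamma)\geq((t-t_n)X^\gamma)^\alpha$, Lemma \ref{mom} gives the second bound. The first one is obtained in the same way, with $q=r$ and $\alpha=0$.
\end{proof}

\begin{lem}\label{w1}
Let $u(t)^2=\E[\ind_{t<\tau}\|h_t\|^2_{-1,p}]$. Then $u(t)^2\leq C(N^{-1/2}+t/N)$. If all moments of $f_0$ are finite, then $u(t)^2\leq C(N^{-2/3}+t/N)$.
\end{lem}

\begin{proof}
Since $u\leq\delta$, we may assume that $N$ is large and $t/N$ is small.

\step{1} Let $t\in(t_n,t_{n+1}]$ with $t<\tau$, and put $h^n=\ind_{n\geq1}h_{t_n}$. By \eqref{ito},
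\[
\la h_t-\xi_t,\phi\ra=\la h^n,P_{t_n,t}\phi\ra+\int_{t_n}^t\la h_s,K_{\mu_s}P_{s,t}\phi\ra ds .
\]
Suppose that $-\partial_s\phi_s=L_{f_s}\phi_s+F_s$, with $\phi_s$ and $F_s$ bounded in $C^1_{p+\gamma}$. Then $\phi_s=P_{s,t}\phi_t+\int_s^tP_{s,u}F_udu$. We apply the previous identity at time $t$ to $\phi_t$ and at each time $u$ to $F_u$. By Fubini's theorem,
\begin{equation}\label{fub}
\la h_t-\xi_t,\phi_t\ra=\la h^n,\phi_{t_n}\ra+\int_{t_n}^t\big[\la h_s,K_{\mu_s}\phi_s\ra-\la h_s-\xi_s,F_s\ra\big]ds .
\end{equation}
This identity is pathwise, so $\phi_s$ may be random.

Let $\la\zeta_s,\phi\ra=\la h_s,\phi-J_\e\phi\ra+\la\xi_s,J_\e\phi\ra$. For $\|\phi\|_{1,p}\leq1$ and $\phi^\perp=\phi-\Pi\phi$, we have
\[
\la h_t,\phi\ra=\la h_t,\Pi\phi\ra+\la\zeta_t,\phi^\perp\ra+\la h_t-\xi_t,J_\e\phi^\perp\ra .
\]
We solve \eqref{back} with $g=\mu$ and terminal value $J_\e\phi^\perp$, noting that $\Pi J_\e\phi^\perp=O(\e)$. The integrand in \eqref{fub} is then $\la\zeta_s,K_{\mu_s}\phi_s\ra$. The form $\zeta_s$ vanishes on constants, and $|\nabla K_{\mu_s}\phi_s|\leq CX^{p+\gamma-1}$ by Lemma \ref{basic}-(i) and Proposition \ref{dual}-(i). Therefore, for $\e$ small,
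\begin{equation}\label{rec}
\|h_t\|_{-1,p}\leq C_1\|h^n\|_{-1,p}+C|\be(h_t)|+C\|\zeta_t\|_{-1,p}+C\int_{t_n}^t\|\zeta_s\|_{-1,p+\gamma}ds .
\end{equation}
Moreover $C_1\leq1/2$ if $t=t_{n+1}$ and $t_n\geq T_0$, by Proposition \ref{dual}-(ii) and the choice of $\kappa$.

\step{2} By \eqref{J1}, $\|\zeta_s\|_{-1,p+\gamma}\leq C\e\,m_{p+\gamma}(\mu_s+f_s)+C\e^{-1}|\xi_s|_{-2,r+\gamma}$, and the same holds without $\gamma$. Before $\tau$, $m_{p+\gamma}(\mu_s)^2\leq m_p(\mu_s)m_k(\mu_s)\leq Cm_k(\mu_s)$. We choose $\e=N^{-1/4}$ and take $L^2$ norms on $\{t<\tau\}$ in \eqref{rec}. By Lemmas \ref{mom}--\ref{noise}, $u(t)\leq C_1\ind_{n\geq1}u(t_n)+C(N^{-1/4}+(t/N)^{1/2})$. The first claim follows by iteration.

\step{3} Assume now that all moments are finite, so that Lemma \ref{mom} holds for every $k$. Fix a horizon $T$, and let $\e=N^{-1/3}+(T/N)^{1/2}$, $\bar u=\sup_{[0,T]}u$ and $b\in(\nu,1)$. Let $|\phi|_{1,p+2}\leq1$ and $\psi_s=P_{s,t}J_\e\phi$, where $t_n\leq s\leq t\leq t_{n+1}\wedge T$. By \eqref{J3} and Lemma \ref{tag},
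\[
\|\psi_s\|_{0,p+2}+\e\|\psi_s\|_{1,p+2}\leq C\e^{-1/2},\qquad\text{and}\qquad(\partial_s+L_{\mu_s})\psi_s=L_{h_s}\psi_s .
\]
For fixed $v$ and $\theta$, the function $F(w)=|z|^\gamma\int(\psi_s(v')-\psi_s(v))d\varphi$ satisfies $\|F\|_{0,p+3}+(\e/\theta)\|F\|_{1,p+3}\leq C\e^{-1/2}X^{p+3}$. Put $x=\theta\|h_s\|_{-1,p}/\e$. Cutting $F$ smoothly at $Y\simeq R\geq1$ gives, for any $l\geq0$,
\[
|\la h_s,F\ra|\leq C\e^{-1/2}X^{p+3}\big(R^3x+R^{-l}m_{p+3+l}(\mu_s)\big).
\]
If $x\leq1$ we take $R^3=x^{b-1}$ and $l=3b/(1-b)$. If $x>1$ we use only the bound on $\|F\|_{0,p+3}$. Since $\int\theta^bd\beta<\infty$,
\[
|L_{h_s}\psi_s|\leq C\e^{-1/2}X^{p+3}m_{p+3+l}(\mu_s)\big(\|h_s\|_{-1,p}/\e\big)^b .
\]

We use the following fact. Let $\Xi^i$ be random linear forms on a Hilbert space such that, for each $\phi$, the variables $\Xi^i(\phi)$ are uncorrelated. Summing over an orthonormal basis gives
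\begin{equation}\label{orth}
\E\Big\|\frac1N\sum_i(\Xi^i-\E\Xi^i)\Big\|^2\leq\frac1{N^2}\sum_i\E\|\Xi^i\|^2 .
\end{equation}
We apply it in $H^1_{p+2}$ to $\Xi^i(\phi)=\cM^i_t(\psi)-\ind_{n\geq1}\cM^i_{t_n}(\psi)$, which we bound directly from the definition of $\cM^i$. By H\"older's inequality and Lemma \ref{mom}, the mean squared norm of $\phi\mapsto\la\xi_t,J_\e\phi\ra$ is at most $C(N\e)^{-1}(1+(\bar u/\e)^{2b})$. As $N^{-1}\leq\e^3$, we get
\[
\E\big[\ind_{t<\tau}\|\zeta_t\|^2_{-1,p+\gamma}\big]\leq C\e^2\big(1+(\bar u/\e)^{2b}\big).
\]
Iterating \eqref{rec} yields $\bar u\leq C\e(1+(\bar u/\e)^b)$, whence $\bar u\leq C\e$.
\end{proof}

\subsection{Estimate of the Wasserstein distance}
From now on, $t$ being fixed, we write for any test function $\phi$
\begin{equation}\label{phis}
\phi_s=U_{s,t}\phi-\Pi_t\phi,\qquad\la\eta_t,\phi\ra=\cM_t((\phi_s)_{s\leq t}).
\end{equation}
By \eqref{ito}, on $\{t<\tau\}$,
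\begin{equation}\label{dec}
\la h_t,\phi\ra=\la h_t,\Pi_t\phi\ra+\la\eta_t,\phi\ra+\int_0^t\la Q(h_s),\phi_s\ra ds .
\end{equation}
Set $D_t=\int_0^te^{-\lambda(t-s)}\|h_s\|^2_{-1,p}ds$. By \eqref{Pit}, Lemma \ref{basic}-(ii) and Proposition \ref{lin},
\begin{equation}\label{dec2}
\la h_t,\phi\ra\leq C|\be(h_t)|\la f_t,|\nabla\phi|^2\ra^{1/2}+\la\eta_t,\phi\ra+CD_t\|\phi\|_{2,p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}-(i)]
We have $\cW_2^2(\mu_t,f_t)\leq2m_2(\mu_t)$, and $m_2(\mu_t)$ is a nonnegative local martingale, hence a supermartingale. Thus $\cE_N(t)\leq4$ and, by Lemma \ref{exit},
\begin{equation}\label{bad}
\E[\ind_{\tau\leq t}\cW_2^2(\mu_t,f_t)]\leq2\E[\ind_{\tau\leq t}m_2(\mu_\tau)]\leq C(1+t)/N .
\end{equation}

On $\{t<\tau\}$, we apply \eqref{fub} with $F_s=K_{f_s}\phi_s$ on each interval $[t_n,t_{n+1}\wedge t]$, sum over $n$ and compare with \eqref{dec}. This gives
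\[
\la\eta_t,\phi\ra=\sum_{t_n<t}\la\xi_{t_{n+1}\wedge t},\phi_{t_{n+1}\wedge t}\ra+\int_0^t\la\xi_s,K_{f_s}\phi_s\ra ds .
\]
Hence $\E[\ind_{t<\tau}\|\eta_t\|_{-2,p}]\leq CN^{-1/2}$, by Proposition \ref{lin} and Lemmas \ref{basic}-(iii) and \ref{noise}. On $\{t<\tau\}$, the function $\phi$ of Lemma \ref{mid} satisfies $|\nabla\phi(0)|\leq2\cW_2(\mu_t,f_t)+2\leq C$, so $\|\phi\|_{2,2}\leq C$. By \eqref{dec2} and Young's inequality,
\[
\cW_2^2(\mu_t,f_t)\leq C\big(|\be(h_t)|^2+\|\eta_t\|_{-2,p}+D_t\big).
\]
The upper bound follows from \eqref{bad} and Lemmas \ref{exit} and \ref{w1}.

For the lower bound, $\cW_2^2(\mu_t,f_t)\geq|\la\mu_t,v\ra|^2$. The local martingale $\la\mu_t,v\ra$ is bounded in $L^2$ along bounded stopping times, so it is a martingale. Therefore $\E|\la\mu_t,v\ra|^2$ is nondecreasing in $t$, and by \eqref{bracket},
\[
\E|\la\mu_t,v\ra|^2\geq\E|\la\mu_{t\wedge\tau},v\ra|^2\geq\frac1N+\frac{ct}N\Pr(\tau>t).
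\]
By Lemma \ref{exit}, $\Pr(\tau>t)\geq1/2$ when $1+t\leq cN$. Monotonicity covers the remaining cases.
\end{proof}

\section{Estimates for smooth solutions}\label{s5}

We now make the assumptions of Theorem \ref{main}-(ii). All the previous results hold for every $p>2$. We set $s_0=t_0/4$ under \eqref{NC} and $s_0=0$ under \eqref{HS}, so that $(f_s)_{s\geq s_0}$ is bounded in $\cS$. We fix $t\geq t_0$; the constants do not depend on it.

\subsection{Regularity of the linear response}
Let $L^\sharp_s=L_{f_s}-G_{f_s}$. This operator describes a particle that undergoes the collisions of $\beta_0$ and is killed at rate $H\Lambda_{f_s}$. By \eqref{carl}, the adjoint of $L_g$ is
\begin{equation}\label{adj}
L_g^*\varpi(x)=\iint g(x-y)|y|^\gamma\Big[\cs^{-3-\gamma}\varpi\big(x+\tfrac\sn\cs\Gamma(y,\varphi)\big)-\varpi(x)\Big]d\beta\,dy .
\end{equation}
If $w=x-y$ and $v\in x+y^\perp$, then $|x|^2\leq|v|^2+|w|^2$ and $|y|\leq|v-w|$. Hence \eqref{adj} defines a continuous map $\cS\times\cS\to\cS$, and the same holds for the adjoint of $G_g$. In particular, all time derivatives of $f$ are bounded in $\cS$ on $[s_0,\infty)$.

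\begin{lem}\label{kill}
Let $q>2$ and let $\theta_0$ be small enough. For $s_0\leq s\leq u$, the equation $-\partial_s\psi_s=L_s^\sharp\psi_s$ defines sub-Markov operators $P^\sharp_{s,u}$ which preserve $C^2_q$. Their norms in $C^0_q$, in $L^1(X^{-2q-3}dv)$ and in $H^0_q$ are at most $e^{-cH(u-s)}$.
\end{lem}

\begin{proof}
The operators are built as in Lemma \ref{tag}, now with $n=2$. The killing improves $\Delta_1$. The bound on $\Delta_3$ contains the additional terms $C_H\int|z|^{\gamma+i-j}S_if_s(dw)$, $i<j$. These are $O(\omega X^{q+\gamma-j})$ because $f_s$ is bounded in $\cS$, so Step 3 of the proof of Proposition \ref{dual} still applies.

Let $\varpi=X^{-2q-3}$. We have $\Lambda_{f_s}\geq cX^\gamma$. By \eqref{geo}, and by \eqref{adj} together with $X(x)\leq X(v)X(w)$,
\[
L_s^\sharp X^q\leq(C\theta_0^{1-\nu}-cH)X^{q+\gamma},\qquad(L_s^\sharp)^*\varpi\leq(C\theta_0^{1-\nu}-cH)X^\gamma\varpi .
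\]
This gives the first two bounds. The third follows from $(P^\sharp\psi)^2\leq P^\sharp(\psi^2)$.
\end{proof}

\begin{prop}\label{smooth}
There is $q$ such that for $\phi\in C_c^\infty$, $s\in[0,t]$ and $\vartheta\in(0,\pi/2]$, with the notation \eqref{phis},
\[
\|K^\vartheta_{f_s}\phi_s\|_{0,q}\leq C\vartheta^{2-\nu}|\phi|_{0,3},\qquad\|K_{f_s}\phi_s\|_{1,q}\leq Ce^{-\lambda(t-s)}|\phi|_{1,3}.
\]
\end{prop}

\begin{proof}
The exponent $q$ is increased finitely many times during the proof. By the uniqueness in Proposition \ref{lin}, for $s_0\leq s\leq t'$ and $\psi\in C^2_q$,
\begin{equation}\label{duh}
U_{s,t'}\psi=P^\sharp_{s,t'}\psi+\int_s^{t'}U_{s,u}(G_{f_u}+K_{f_u})P^\sharp_{u,t'}\psi\,du .
\end{equation}
By Proposition \ref{lin} and Lemmas \ref{kernel} and \ref{kill}, the integral is bounded by $C\theta_0^{-8}|\psi|_{0,q}$ in $C^1_{q'}$, and by $C\theta_0^{-8}\|\psi\|_{0,q}$ in $C^2_{q'}$. The coefficients of $\Pi_t\phi$ are bounded by $C|\phi|_{0,3}$. With a fixed $\theta_0$, we deduce that $|\phi_s|_{0,q}\leq C|\phi|_{0,3}$ for $s\geq s_0$. For such $s$, Lemma \ref{kernel} gives the first claim, and also
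\begin{equation}\label{K0}
\|K_{f_s}\phi_s\|_{1,q}\leq C|\phi|_{0,3}.
\end{equation}

Times $s<s_0$ occur only under \eqref{NC}, where $H\geq c\theta_0^{-\nu}$. We use an iteration of Lebeau--Robbiano type \cite{LR}. Let $u_i=(1+2^{-i})t_0/2$ and $\psi^0=U_{t_0,t}\phi$. On $[u_{i+1},u_i]$ we take $\theta_0=c4^{-i/\nu}$, apply \eqref{duh} to $\psi^i$, and set $\psi^{i+1}=P^\sharp_{u_{i+1},u_i}\psi^i$. Then $|\psi^i|_{0,q}\leq Ce^{-c2^i}|\phi|_{0,3}$ and
\[
\|U_{u_i,t}\phi-\psi^i\|_{1,q'}\leq C\sum_{l<i}4^{8l/\nu}e^{-c2^l}|\phi|_{0,3}\leq C|\phi|_{0,3}.
\]
Letting $i\to\infty$ gives $\|U_{t_0/2,t}\phi\|_{1,q'}\leq C|\phi|_{0,3}$. The same argument on $[t_0/4,t_0/2]$, with the pair of spaces $(C^0,C^2)$ instead of $(H^0,C^1)$, bounds $U_{s_0,t}\phi$ in some $C^2_q$. So $\|\phi_s\|_{2,q}\leq C|\phi|_{0,3}$ for $s\leq s_0$. This implies \eqref{K0}. It also implies the first claim, by Taylor's formula and $\int a\,d\varphi=-2\pi\sn^2z$.

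Finally, apply \eqref{K0} to $\phi-J_\ell\phi$ and Proposition \ref{lin} to $J_\ell\phi$. By \eqref{J3}, $\|K_{f_s}\phi_s\|_{1,q}\leq C(\ell+\ell^{-3/2}e^{-\lambda(t-s)})|\phi|_{1,3}$. We optimize in $\ell$.
\end{proof}

\subsection{A Harnack inequality}
Lower bounds for $f_t$ are classically obtained by iterating the gain term, see \cite{PW}. Here we need to compare $f_t$ with itself, with an exponent close to $1$.

\begin{prop}\label{harnack}
The density $f=f_t$ is positive. There are $c_2\in(0,1)$ and a ball $B$, with fixed radius and with center bounded uniformly in $t$, such that the following holds for every $\kappa\in(0,1)$.

(i) If $(v-x)\cdot(w-x)=0$, then $f(v)f(w)\leq C_\kappa f(x)^{1-\kappa}$.

(ii) If $|v-x|\leq c_2/X(x)$, then $f(v)\leq C_\kappa f(x)^{1-\kappa}$. Moreover $|\nabla f|+|D^2f|\leq C_\kappa f^{1-\kappa}$.

(iii) For all smooth $\phi$, $\int\phi^2f^{1+\kappa}\leq C_\kappa(\int_B\phi)^2+C_\kappa\int|\nabla\phi|^2f$.
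\end{prop}

\begin{proof}
Let $F\geq0$ stay in a bounded subset of $C^\infty([0,1]^d)$, and let $\pi$ be a monomial of degree $d'$. Then
\begin{equation}\label{remez}
\sup F\leq C_\kappa\Big(\int F\pi\Big)^{1-\kappa}.
\end{equation}
Indeed, on a cube of side $\ell$, $F$ is a polynomial of degree less than $n$ up to $O(\ell^n)$, and $\pi\geq(\ell/2)^{d'}$ on a subcube of side $\ell/2$. Since all norms on such polynomials are equivalent, $\sup F\leq C_n(\ell^n+\ell^{-d-d'}\int F\pi)$. We take $n$ large and optimize in $\ell$.

\step{1} Fix a small $\theta_0$ and let $g_u=G_{f_u}^*f_u$. For a probability density $\psi\in C_c^\infty$, set $F(u)=\la g_u,P^\sharp_{u,t}\psi\ra\geq0$ on $[t-t_0/2,t]$. This is the derivative of $\la f_u,P^\sharp_{u,t}\psi\ra$, so $\int F\leq\la f_t,\psi\ra$. Moreover $F^{(n)}(u)=\la(\partial_u-(L^\sharp_u)^*)^ng_u,P^\sharp_{u,t}\psi\ra$ is bounded independently of $\psi$, by the $L^1$ bound in Lemma \ref{kill}. We apply \eqref{remez} and let $\psi\to\delta_x$, which gives $g_t(x)\leq C_\kappa f(x)^{1-\kappa}$.

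Now $g_t$ is the gain part of \eqref{adj}, computed with $\beta_1\geq c\theta^9$. Hence
\[
g_t(x)\geq c\int_0^\infty\!\!\int_0^{\pi/2}\!\!\int_{SO(3)}f(x-rOe_1)f\big(x+r\tan(\theta/2)Oe_2\big)r^{2+\gamma}\theta^9\,dO\,d\theta\,dr .
\]
The product of the two values of $f$ has all its derivatives in $(r,\theta,O)$ bounded, uniformly in $x$, because $r$ is at most the distance between the two points. By \eqref{remez} in local charts, this product is at most $C_\kappa g_t(x)^{1-\kappa}$. Up to exchanging $v$ and $w$, every pair in (i) is of this form. This proves (i).

\step{2} By the bounds in $\cS$, $f\geq c$ on a closed ball $B$ of fixed radius $r_0$ and bounded center $x_0$. If $|(v-x)\cdot(x-x_0)|\leq r_0|v-x|$, the plane $x+(v-x)^\perp$ meets $B$, so $f(v)\leq C_\kappa f(x)^{1-\kappa}$ by (i).

Let $|v-x|\leq c_2/X(x)$, and let $y=x+r_0e/2$, where $e$ is a unit vector orthogonal to $x-x_0$. The pair $(y,x)$ satisfies the previous condition. So does $(v,y)$ if $c_2$ is small, since $(v-y)\cdot(y-x_0)=-r_0^2/4+O(c_2)$ and $|v-y|\geq r_0/2-c_2$. This proves the first part of (ii), which implies $f>0$.

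Interpolating on a ball of radius $\ell\leq c_2/X(x)$, we get $|D^jf(x)|\leq C\ell^{-j}(f(x)^{1-\kappa}+\ell^n)$ for any $n$. Since $f$ decays rapidly, we may take $\ell=c_\kappa f(x)^\kappa$. This completes (ii).

\step{3} Let $w\in B$ and $x\in[v,w]$. Let $y=x+(|v-x||w-x|)^{1/2}e$, where $e$ is a unit vector orthogonal to $v-w$. Then $(v-y)\cdot(w-y)=0$ and $(y-x)\cdot(w-x)=0$. Using (i) twice, $f(v)\leq C_\kappa f(x)^{1-\kappa}$ for all $x$ in the convex hull $B_v$ of $B\cup\{v\}$.

To prove (iii) we may assume that $\int_B\phi=0$. Integrating along the segments from $v$ to $B$ gives $|\phi(v)|\leq CX^3\int_{B_v}|\nabla\phi(x)||x-v|^{-2}dx$. By the Cauchy--Schwarz inequality,
\[
\phi(v)^2f(v)^{1+\kappa}\leq C_\kappa X^7f(v)^{\kappa/2}\int|\nabla\phi(x)|^2f(x)|x-v|^{-2}dx .
\]
It remains to integrate in $v$.
\end{proof}

\subsection{A consequence of positivity}
A nonnegative function with bounded second derivative satisfies $(F')^2\leq CF$; this is Glaeser's inequality \cite{G}. We apply the same idea to the map $f_s\mapsto\la f_t,\psi\ra$.

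\begin{lem}\label{glaeser}
Let $\psi\in C^2_3$ be nonnegative, let $s\in[0,t]$, and set $\hat\psi=U_{s,t}\psi-\la f_s,U_{s,t}\psi\ra$. For every $\kappa\in(0,1)$,
\[
\la f_s,X^\gamma\hat\psi^2\ra\leq C_\kappa\la f_t,\psi\ra^{1-\kappa}\|\psi\|_{2,3}^{1+\kappa}.
\]
\end{lem}

\begin{proof}
Assume $\|\psi\|_{2,3}=1$. By Proposition \ref{lin}, $F=X^{-3}\hat\psi$ is bounded by a constant. Let $S=\la f_s,X^{-3}\hat\psi^2\ra$. For a small constant $\sigma$, $\tilde f_s=(1-\sigma F+\sigma\la f_s,F\ra)f_s$ is a probability measure, and $\|\tilde f_s-f_s\|_{-1,3}\leq C\sigma\la f_s,|\hat\psi|\ra\leq C\sigma S^{1/2}$.

We use \eqref{taylor} for the solution starting from $\tilde f_s$. In the integral we may subtract $\Pi_t\psi$ from $U_{u,t}\psi$. By Lemmas \ref{basic}-(ii) and \ref{stab} and Proposition \ref{lin},
\[
0\leq\la\tilde f_t,\psi\ra\leq\la f_t,\psi\ra-\sigma S+C\sigma^2S .
\]
Taking $\sigma$ small gives $S\leq C\la f_t,\psi\ra$. We conclude by H\"older's inequality, since $|\hat\psi|\leq CX^3$ and all moments of $f_s$ are bounded.
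\end{proof}

\section{The exact rate}\label{s6}

We keep the setting of Section \ref{s5}. We define $\tau$ with $p=\max(8,2q)$, where $q$ is given by Proposition \ref{smooth}. Set $\e=N^{-1/3}+(t/N)^{1/2}$. For the upper bound we may assume $\e\leq1/2$, because $\cE_N\leq4$. Let $\cH$ be the space $H^3_3$ with the Hilbert norm
\[
\|\phi\|_\cH^2=\Big(\int_B\phi\Big)^2+\la f_t,|\nabla\phi|^2\ra+\e^2|\phi|_{2,3}^2+\e^4|\phi|_{3,3}^2 .
\]
We will show that $\E\|\eta_t\|^2_{\cH^*}\leq C\e^2$.

We localize on the level sets of $f_t$. Let $\chi_j=\chi(j+\log_2f_t)$, where $0\leq\chi\in C_c^\infty((-1,1))$ and $\sum_{j\in\mathbb Z}\chi(j+\cdot)^2=1$. Only the indices $j\geq-C$ occur. We write $A\lessapprox A'$ if $A\leq C_\kappa2^{\kappa j}A'$ for every $\kappa>0$. On the support of $\chi_j$ we have $X\lessapprox1$, so $\int_{\mathrm{supp}\,\chi_j}f_t\lessapprox2^{-j}$. By Proposition \ref{harnack}-(ii), $\|\chi_j\|_{C^2}\lessapprox1$.

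Let $\|\phi\|_\cH\leq1$. In the usual Sobolev norms, $\|\chi_j\phi\|^2_{H^1}\lessapprox2^j$ by Proposition \ref{harnack}-(iii), and $\|\chi_j\phi\|^2_{H^2}\lessapprox\e^{-2}$. By interpolation and Agmon's inequality,
\begin{equation}\label{loc}
\|\chi_j\phi\|^2_{H^{3/2}}+\|\chi_j\phi\|_\infty^2\lessapprox2^{j/2}\e^{-1}.
\end{equation}

\begin{lem}\label{point}
There is $\Theta\geq0$, with $\|\Theta\|_{1,8}\leq C$ and $\la f_t,\Theta\ra\leq C\e$, such that $(\phi-\Pi_t\phi)^2\leq C\e^{-2}\Theta+CX^4$ whenever $\|\phi\|_\cH\leq1$.
\end{lem}

\begin{proof}
By \eqref{Pit} and Proposition \ref{harnack}-(iii), $|\Pi_t\phi|\leq CX^2$. By \eqref{agmon} and \eqref{loc}, $\phi^2\leq C\e^{-2}X^6\min(1,\e f_t^{-2/3})$. Take
\[
\Theta(v)=X^6\int\min\Big(1,\e f_t\big(v+\tfrac{c_2}{2X}y\big)^{-3/4}\Big)\varrho(y)dy .
\]
This is $X^6$ times a mollification at scale $1/X$ of a bounded function, so $\|\Theta\|_{1,8}\leq C$. By Proposition \ref{harnack}-(ii), $cX^6\min(1,\e f_t^{-2/3})\leq\Theta\leq C\e X^6f_t^{-4/5}$.
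\end{proof}

\begin{lem}\label{resp}
Let $\Psi_s(w)=\sup\{|K_{f_s}\phi_s(w)|^2:\phi\in C_c^\infty,\ \|\phi\|_\cH\leq1\}$. Then $\|\Psi_s\|_{1,p}\leq C\e^{-2}e^{-\lambda(t-s)}$. For each interval $I\subset[0,t]$ of length at most $1$,
\[
\int_I\la f_s,\Psi_s\ra ds\leq C\e^{-1}e^{-\lambda\,\mathrm{dist}(t,I)}.
\]
\end{lem}

\begin{proof}
The first claim follows from Proposition \ref{smooth}, since $|\phi|_{1,3}\leq\e^{-1}\|\phi\|_\cH$.

\step{1} For $\phi\in C_c^\infty$, let $\hat\phi_s=\phi_s-\la f_s,\phi_s\ra$ and
\[
V(\phi)=\sup_{s\leq t}\la f_s,X^\gamma|\hat\phi_s|^2\ra,\qquad\cR^\vartheta(\phi)=\int_I\la f_s,X^{-\gamma}|K^\vartheta_{f_s}\phi_s|^2\ra ds,\qquad\cR=\cR^{\pi/2}.
\]
Let also $E_s=\iiint|z|^\gamma(\phi_s(v')-\phi_s(v))^2d\beta\,f_s(dv)f_s(dw)$. The equations for $f_s$ and $\phi_s$ give
\[
\frac d{ds}\la f_s,\hat\phi_s^2\ra=E_s-2\la f_s,\hat\phi_sK_{f_s}\phi_s\ra,\qquad\text{whence}\qquad\int_IE_sds\leq V+2\sqrt{V\cR}.
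\]
Using the Cauchy--Schwarz inequality on the angles $\theta>\vartheta$, we also have $\cR\leq C\vartheta^{-\nu}\int_IE_sds+2\cR^\vartheta$. Therefore, for $\vartheta\leq1$,
\begin{equation}\label{RV}
\cR(\phi)\leq C\vartheta^{-2\nu}V(\phi)+4\cR^\vartheta(\phi).
\end{equation}
This extends to complex $\phi$.

\step{2} Let $\phi^{j,y}(x)=\chi_j(x)e^{iy\cdot x}$. By Proposition \ref{smooth}, the form $\phi\mapsto K^\vartheta_{f_s}\phi_s(w)$ has norm at most $C\vartheta^{2-\nu}Y^q$ on $L^2(\rd)$. Plancherel's theorem gives
\begin{equation}\label{planch}
\int\cR^\vartheta(\phi^{j,y})dy\leq C\vartheta^{4-2\nu}.
\end{equation}

Let $\ell\geq1$ with $2^{-j}\ell^5\leq1$, and let $|y|\leq\ell$. We apply Lemma \ref{glaeser} to the nonnegative functions $\chi_j$, $\chi_j(1+\cos(y\cdot x))$ and $\chi_j(1+\sin(y\cdot x))$. The coefficients of $\Pi_t\phi^{j,y}$ are $\lessapprox2^{-j}\ell$. Hence $V(\phi^{j,y})\lessapprox2^{-j}\ell^2$. By \eqref{RV} and \eqref{planch} with $\vartheta^4=2^{-j}\ell^5$,
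\[
\int_{|y|\leq\ell}\cR(\phi^{j,y})dy\lessapprox\vartheta^{-2\nu}2^{-j}\ell^5+\vartheta^{4-2\nu}=2(2^{-j}\ell^5)^{1-\nu/2}.
\]
If $2^{-j}\ell^5>1$, this integral is bounded by a constant, by \eqref{planch}. Fix $b$ with $1/2<b<\min(3/5,1-\nu/2)$. In both cases the integral is $\lessapprox(2^{-j}\ell^5)^b$. Summing over dyadic $\ell$,
\begin{equation}\label{freq}
\int(1+|y|)^{-3}\cR(\phi^{j,y})dy\lessapprox2^{-bj}.
\end{equation}

\step{3} Let $A_{j,s}(w)$ be the squared norm of the form $\phi\mapsto K_{f_s}(\chi_j\phi)_s(w)$ on $H^{3/2}(\rd)$. Then \eqref{freq} says that $\int_I\la f_s,X^{-\gamma}A_{j,s}\ra ds\lessapprox2^{-bj}$. On the other hand, $A_{j,s}\lessapprox X^{2q}e^{-\lambda(t-s)}$ by Proposition \ref{smooth}. Fix $b'\in(1/2,b)$. By H\"older's inequality, with a smaller $\lambda$,
\[
\int_I\la f_s,A_{j,s}\ra ds\lessapprox2^{-b'j}e^{-\lambda\,\mathrm{dist}(t,I)}.
\]
Writing $\phi=\sum_j\chi_j(\chi_j\phi)$ and using \eqref{loc}, we have
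\[
\Psi_s^{1/2}\leq C_\kappa\e^{-1/2}\sum_j2^{(1/4+\kappa)j}A_{j,s}^{1/2}.
\]
Since $b'/2>1/4$, Minkowski's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
{\it Step 1.} By \eqref{phis} and the definition of $\cM^i$, we have $\eta_t=N^{-1}\sum_i(\Xi^i-\E\Xi^i)$, where
\begin{align*}
\Xi^i(\phi)={}&\ind_{t<\tau}(\phi-\Pi_t\phi)(V^i_t)+\int_0^{t\wedge\tau}K_{f_s}\phi_s(V^i_s)ds\\
&+\ind_{\tau\leq t}\phi_\tau(V^i_\tau)-\int_0^{t\wedge\tau}L_{h_s}\phi_s(V^i_s)ds .
\end{align*}
The variables $\Xi^i(\phi)$ are uncorrelated. We show that each of the four terms contributes at most $C/\e$ to $N^{-1}\sum_i\E\|\Xi^i\|^2_{\cH^*}$. Recall that $u(s)\leq C\e$ for $s\leq t$, by Lemma \ref{w1}.

For the first term, we use Lemma \ref{point} and
\[
\E[\ind_{t<\tau}\la\mu_t,\Theta\ra]\leq\la f_t,\Theta\ra+Cu(t)\leq C\e .
\]
For the second one, Lemma \ref{resp} gives in the same way
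\[
\int_I\E[\ind_{s<\tau}\la\mu_s,\Psi_s\ra]ds\leq C\e^{-1}e^{-\lambda\,\mathrm{dist}(t,I)},
\]
and we sum over unit intervals with Minkowski's inequality.

For the last two terms, Proposition \ref{lin} and \eqref{agmon} give $\|\phi_s\|_{1,3}\leq Ce^{-\lambda(t-s)}\e^{-3/2}\|\phi\|_\cH$. The third term thus contributes at most $C\e^{-3}\E[\ind_{\tau\leq t}m_6(\mu_\tau)]\leq C/\e$, by Lemma \ref{exit}. By Lemma \ref{basic}-(i), $|L_{h_s}\phi_s|\leq CX^4\|h_s\|_{-1,p}\|\phi_s\|_{1,3}$. So the fourth term contributes at most $C\e^{-3}\sup_{[0,t]}u^2\leq C/\e$.

By \eqref{orth}, we conclude that $\E\|\eta_t\|^2_{\cH^*}\leq C/(N\e)\leq C\e^2$.

\step{2} On $\{t<\tau\}$, let $\cW=\cW_2(\mu_t,f_t)$ and let $\phi$ be given by Lemma \ref{mid}. Recall that $\|\phi\|_{2,2}\leq C$. Let $\tilde\phi$ be $J_\e\phi$ minus its average on $B$. By \eqref{J1},
\[
|\la h_t,\phi-\tilde\phi\ra|\leq C\e^2,\qquad\|\tilde\phi\|_{2,2}\leq C,\qquad\|\tilde\phi\|_\cH\leq C(\cW+\e).
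\]
Applying \eqref{dec2} to $\tilde\phi$, we find
\[
\cW^2\leq C\e^2+C(\cW+\e)\big(|\be(h_t)|+\|\eta_t\|_{\cH^*}\big)+CD_t .
\]
Hence $\cW^2\leq C(\e^2+|\be(h_t)|^2+\|\eta_t\|^2_{\cH^*}+D_t)$. By Step 1, Lemmas \ref{exit} and \ref{w1} and \eqref{bad}, we get $\cE_N(t)\leq C\e^2$, which is the upper bound.

\step{3} Since $f_t\leq C$, the balls of radius $cN^{-1/3}$ around the $N$ particles carry at most half of the mass of $f_t$, if $c$ is small. Thus $\cW_2^2(\mu_t,f_t)\geq c^2N^{-2/3}/2$ almost surely. Together with the lower bound in Theorem \ref{main}-(i), this completes the proof.
\end{proof}

\end{document}
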